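# A short proof of sharp decay for transparent solutions of the Novikov–Veselov equation at positive energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazeykina and Novikov proved that the transparent inverse scattering solutions of the Novikov–Veselov equation at positive energy are $O(\ln|t|/|t|)$, uniformly in space. We give a short, elementary proof of the stronger bound $O(1/|t|)$ under the same hypotheses. It uses no Neumann series and no classification of stationary points. As a complement, we find the leading term, with a uniform error $O(|t|^{-3/2})$, and show that the rate $1/|t|$ is exact for all nonzero scattering data.

## 1. Introduction

### The solutions

Write $z=x_1+ix_2$. The Novikov–Veselov equation at energy $E=1$ is

$$
\partial_t v=4\operatorname{Re}\bigl(4\partial_z^3v+\partial_z(vw)-\partial_z w\bigr),\qquad \partial_{\bar z}w=-3\partial_z v,\qquad v=\bar v .
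$$

Every positive energy reduces to this one by scaling.

Grinevich and Novikov [2] introduced a family of solutions whose scattering amplitude vanishes at this energy. We recall the construction in the form used in [5]. The datum is a function $b$ such that

$$
b\in\mathcal S(\mathbb C),\qquad b(1/\bar\lambda)=b(\lambda),\qquad b(-1/\bar\lambda)=\overline{b(\lambda)},\qquad
\partial_\lambda^m\partial_{\bar\lambda}^n b\big|_{|\lambda|=1}=0\quad(m,n\ge0). \tag{1}
$$

No smallness is assumed. Put

$$
r(\lambda)=\frac{\pi\operatorname{sgn}(|\lambda|^2-1)}{\bar\lambda}\,b(\lambda),\qquad
S=-\frac12\Bigl(\bar\lambda z+\lambda\bar z+\frac z\lambda+\frac{\bar z}{\bar\lambda}\Bigr)+t\Bigl(\lambda^3+\bar\lambda^3+\frac1{\lambda^3}+\frac1{\bar\lambda^3}\Bigr).
$$

The phase $S$ is real. Let $\mu(x,t,\cdot)$ be the bounded solution of

$$
\mu=1+T\bigl(e^{iS}r\bar\mu\bigr),\qquad\text{where}\quad Tf(\lambda)=\frac1\pi\int_{\mathbb C}\frac{f(\zeta)}{\lambda-\zeta}\,dA(\zeta). \tag{2}
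$$

Then $v$ is defined by

$$
v=2i\,\partial_z\mu_{-1},\qquad \mu_{-1}=\lim_{\lambda\to\infty}\lambda(\mu-1). \tag{3}
$$

### Previous results

The main theorem of Kazeykina and Novikov [5, Theorem 4.1] states that, under (1)–(3),

$$
|v(x,t)|\le \frac{C\ln(3+|t|)}{1+|t|},\qquad x\in\mathbb R^2,\ t\in\mathbb R. \tag{4}
$$

They remark, without proof, that it should be possible to remove the logarithm and to find the leading term. The survey [6] summarizes the rate as $O(1/t)$, but I know of no proof without the logarithm, and of no proof of (4) by another method.

Kazeykina [3] adapted the scheme of [5] to negative energy, where it gives $O(|t|^{-3/4}\ln|t|)$. Kazeykina and Muñoz [4] developed it further to prove dispersive estimates for the linearized equation. For the defocusing Davey–Stewartson II equation, whose phase has a single nondegenerate critical point, Sung [8] proved $1/|t|$ decay. The leading term for that equation is due to Kiselev for small data and to Perry in general; see [7].

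### What is new

**Theorem 1.** *Under (1)–(3) there is a constant $C$, depending only on $b$, such that*

$$
|v(x,t)|\le \frac{C}{1+|t|}\qquad\text{for all }x\in\mathbb R^2,\ t\in\mathbb R .
$$

*In particular, (4) holds.*

Two observations replace the long parts of [5].

1. The stationary points of $S$ come from a cubic. In [5] its roots are classified by the position of $z/t$ relative to a three-cusped curve, and the oscillatory integral is then estimated case by case. We use only that the roots are symmetric in the unit circle, so that **at most one lies strictly on each side of it**. This gives a single lower bound for $|\partial_\lambda S|$, valid for all $z/t$.

2. In [5], $\mu$ is expanded in a Neumann series whose terms are shown to decay by induction. We need no decay of $\mu-1$. Our oscillatory estimate uses only **the amplitude and its first $\partial_\lambda$-derivative**. The $\bar\partial$-equation expresses $\partial_\lambda\bar\mu$ through $\mu$, and the similarity principle bounds $\mu$ independently of the phase.

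Several ingredients are borrowed. The similarity principle (Lemma 1) is classical and due to Bers and Vekua; see [9]. We include its proof. Factoring $\partial_\lambda S$, removing small discs and integrating by parts in one complex direction already appear in [5]. Differentiating the $\bar\partial$-equation in $x$ appears in [3]. No estimate from [2]–[8] is used.

Sections 2–5 contain the whole proof of Theorem 1. Section 6, which is not needed for it, gives the leading term and the optimality of the rate.

## 2. Conventions

From now on $\partial=\partial_\lambda$ and $\bar\partial=\partial_{\bar\lambda}$, in the sense of distributions. Integrals are over $\mathbb C$ with respect to area unless indicated otherwise, and $\|\cdot\|$ is the supremum norm in $\lambda$. Constants never depend on $x$, $t$ or $\lambda$.

Let

$$
\rho(\lambda)=1+|\lambda|+\frac1{|\lambda|}+\frac1{\bigl||\lambda|^2-1\bigr|}.
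$$

Call a measurable function $f$ *rapid* if $\rho^nf$ is bounded for every $n$. By (1), $b$ vanishes to infinite order on the unit circle and at $\infty$, and hence also at $0$. So $r$ is smooth on $\mathbb C$, and $r$ and $\partial r$ are rapid.

Put $p=p_1+ip_2=\lambda+1/\bar\lambda$. Then

$$
\partial_{x_j}S=-p_j,\qquad |p_j|\le\rho,\qquad |\partial p_j|\le\rho^2\qquad(j=1,2).
$$

Since $1/\zeta\in L^1+L^3$, Hölder's inequality gives

$$
\|Tf\|\le N(f):=\sup_\lambda\frac1\pi\int\frac{|f(\zeta)|}{|\lambda-\zeta|}\,dA(\zeta)\le C\,\bigl\|(1+|\lambda|)^2f\bigr\|. \tag{5}
$$

We use the following standard facts about $T$ (see [9, Ch. I] or [1, Ch. 4]). If $|f|\le(1+|\lambda|)^{-2}$, then $\bar\partial Tf=f$. As $f$ ranges over this class, the functions $Tf$ are equicontinuous and tend to $0$ at infinity uniformly.

We apply the product rule, and the chain rule for $\exp$, to continuous functions whose relevant derivative ($\partial$ or $\bar\partial$) is locally bounded. Both are justified by mollification.

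## 3. A bound that ignores the phase

**Lemma 1.** *Let $q$ and $f$ be rapid and let $c\in\mathbb C$. Every bounded solution of $\nu=c+T(q\bar\nu+f)$ satisfies*

$$
\|\nu\|\le e^{2N(q)}\bigl(|c|+N(f)\bigr).
$$

*Proof.* Put $\alpha=q\bar\nu/\nu$ where $\nu\ne0$, and $\alpha=0$ elsewhere. Let $\omega=T\alpha$, so that $\|\omega\|\le N(q)$. Since $\bar\partial\nu=\alpha\nu+f$, we have $\bar\partial(e^{-\omega}\nu)=e^{-\omega}f$. Hence $e^{-\omega}\nu-T(e^{-\omega}f)$ is entire and tends to $c$ at infinity. By Liouville's theorem,

$$
\nu=e^{\omega}\bigl(c+T(e^{-\omega}f)\bigr),
$$

and (5) gives the bound. ∎

## 4. An oscillatory integral with a rough amplitude

**Lemma 2.** *Let $a$ be continuous, with $a$ and $\partial a$ rapid. For all $x\in\mathbb R^2$ and $t\ne0$,*

$$
\Bigl|\int e^{iS}a\Bigr|\le\frac{C}{|t|}\Bigl(\|\rho^{10}a\|+N(\rho^{10}\partial a)\Bigr),
$$

*where $C$ is an absolute constant.*

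*Proof.* **Step 1: the derivative of the phase.** With $u=z/t$ we have $\partial S=tg$, where

$$
g(\lambda)=\frac{3P(\lambda^2)}{\lambda^4},\qquad P(\xi)=\xi^3-\frac{\bar u}6\,\xi^2+\frac u6\,\xi-1 .
$$

Write the roots of $P$, with multiplicity, as $\zeta_1^2,\zeta_2^2,\zeta_3^2$. Let

$$
Z=\{0,\pm\zeta_1,\pm\zeta_2,\pm\zeta_3\},\qquad d(\lambda)=\operatorname{dist}(\lambda,Z).
$$

The identity $\xi^3\,\overline{P(1/\bar\xi)}=-P(\xi)$ shows that $P$ has equally many roots strictly inside and strictly outside the unit circle. There are only three roots, so there is at most one on each side.

Let $\lambda\notin Z$ and $|\lambda|\neq1$. At least two roots lie on the circle or on the side opposite to $\lambda^2$. Each of these is at distance at least $\bigl||\lambda|^2-1\bigr|\ge1/\rho$ from $\lambda^2$. The remaining root $\zeta^2$ satisfies $|\lambda^2-\zeta^2|\ge|\lambda|\,d$, because one of the numbers $|\lambda\pm\zeta|$ is at least $|\lambda|$ and the other is at least $d$. Therefore

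$$
|g|\ge 3|\lambda|^{-3}\rho^{-2}d\ge\rho^{-5}d .
$$

The function $3/g$ is a product of ten factors $(\lambda-\zeta)^{\pm1}$ with $\zeta\in Z$. So each differentiation costs at most a factor $C/d$, and

$$
|\partial^m(1/g)|\le C\rho^5d^{-1-m},\qquad m=0,1,2. \tag{6}
$$

**Step 2: integration by parts.** Fix a smooth function $\chi_0:\mathbb C\to[0,1]$ that equals $0$ for $|\lambda|\le1$ and $1$ for $|\lambda|\ge2$. Put

$$
\varepsilon=|t|^{-1/2},\qquad \chi(\lambda)=\prod_{\zeta\in Z}\chi_0\Bigl(\frac{\lambda-\zeta}\varepsilon\Bigr),\qquad h=\frac\chi g,\qquad k=\frac{\partial h}{g}.
$$

Then $\chi=0$ where $d\le\varepsilon$, $\chi=1$ where $d\ge2\varepsilon$, and $|\partial^m\chi|\le Cd^{-m}$ for $m\le2$. The functions $h$ and $k$ are smooth and vanish where $d\le\varepsilon$. By (6),

$$
|h|\le C\rho^5d^{-1},\qquad |k|\le C\rho^{10}d^{-3},\qquad |\partial k|\le C\rho^{10}d^{-4}. \tag{7}
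$$

For $f=ha$ and for $f=ka$, both $e^{iS}f$ and $\partial(e^{iS}f)$ are integrable. Thus $\int\partial(e^{iS}f)=0$, that is,

$$
\int e^{iS}gf=\frac it\int e^{iS}\partial f .
$$

Apply this first to $\chi a=g\,ha$. Then apply it again, but only to the resulting term $a\,\partial h=g\,ka$, so that $a$ is never differentiated twice. This gives

$$
\int e^{iS}a=\int e^{iS}\Bigl(1-\chi-\frac{\partial k}{t^2}\Bigr)a+\int e^{iS}\Bigl(\frac{ih}t-\frac k{t^2}\Bigr)\partial a. \tag{8}
$$

The set $Z$ has at most seven points, so

$$
\int(1-\chi)\le C\varepsilon^2,\qquad \int_{d>\varepsilon}d^{-4}\le C\varepsilon^{-2}.
$$

By (7), the first integral on the right of (8) is therefore at most

$$
C\bigl(\varepsilon^2+t^{-2}\varepsilon^{-2}\bigr)\|\rho^{10}a\|=\frac{2C}{|t|}\,\|\rho^{10}a\|
$$

in absolute value. On the supports of $h$ and $k$ we have $|t|d^2\ge1$, so (7) also gives

$$
\Bigl|\frac{ih}t-\frac k{t^2}\Bigr|\le\frac{C\rho^{10}}{|t|\,d}\le\frac{C}{|t|}\sum_{\zeta\in Z}\frac{\rho^{10}}{|\lambda-\zeta|}.
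$$

Hence the second integral is at most $C|t|^{-1}N(\rho^{10}\partial a)$ in absolute value. ∎

## 5. Proof of Theorem 1

Put $q=e^{iS}r$. Since $S$ is real, $N(q)=N(r)$ does not depend on $x$ or $t$.

We first check that $\mu$ is well defined and differentiable in $x$. Let $X$ be the real Banach space of continuous functions $\mathbb C\to\mathbb C$ with a finite limit at infinity. The operator $K\nu=T(q\bar\nu)$ is compact on $X$ by the Arzelà–Ascoli theorem. By Lemma 1, $I-K$ is injective, so it is invertible by the Fredholm alternative. Since $|\partial_x^\beta q|\le\rho^{|\beta|}|r|$, (5) shows that $K$ is $C^1$ in $x$ in operator norm. Thus $\mu=(I-K)^{-1}1$ is a $C^1$ function of $x$ with values in $X$.

Write $\mu_j=\partial_{x_j}\mu$ for $j=1,2$. Differentiating (2) gives

$$
\mu_j=T\bigl(q\bar\mu_j-ip_jq\bar\mu\bigr).
$$

Lemma 1, applied first to $\mu$ and then to $\mu_j$, yields

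$$
\|\mu\|\le e^{2N(r)},\qquad \|\mu_j\|\le e^{4N(r)}N(\rho r). \tag{9}
$$

For rapid $f$ we have $\lambda Tf=\frac1\pi\int f+T(\zeta f)$, and the last term tends to $0$ at infinity. Hence $\mu_{-1}=\frac1\pi\int q\bar\mu$. Since $2i\partial_z=i\partial_{x_1}+\partial_{x_2}$, formula (3) becomes

$$
v=\frac1\pi\int e^{iS}(ia_1+a_2),\qquad a_j=r\bar\mu_j-ip_jr\bar\mu . \tag{10}
$$

Apply $\bar\partial$ to the equations for $\mu$ and $\mu_j$ and take complex conjugates:

$$
\partial\bar\mu=\bar q\mu,\qquad \partial\bar\mu_j=\bar q(\mu_j+ip_j\mu).
$$

It follows that

$$
\partial a_j=(\partial r)\bar\mu_j+r\bar q\mu_j-i\,\partial(p_jr)\,\bar\mu . \tag{11}
$$

By (9)–(11), for every $n$,

$$
\|\rho^na_j\|+\|\rho^n\partial a_j\|\le C_n\qquad\text{uniformly in }x\text{ and }t. \tag{12}
$$

Taking absolute values in (10) gives $|v|\le C$. Applying Lemma 2 to (10), with (5) and (12), gives $|v|\le C/|t|$. Together these prove Theorem 1. ∎

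## 6. Complement: the leading term and optimality

The map $\lambda\mapsto p=\lambda+1/\bar\lambda$, used also in [4], is a diffeomorphism from $\{|\lambda|>1\}$ onto $\{|p|>2\}$ with Jacobian $1-|\lambda|^{-4}$. In this variable,

$$
S=t\Phi(p)-x\cdot p,\qquad \Phi(p)=(p^3+\bar p^3)\bigl(1-3|p|^{-2}\bigr).
$$

Set $B(p)=b(\lambda)$ for $|p|>2$ and $B(p)=0$ otherwise. Define

$$
v_{\rm lin}(x,t)=\int_{|p|>2}e^{i(t\Phi(p)-x\cdot p)}B(p)\,dA(p).
$$

This is a solution of the linearized Novikov–Veselov equation.

**Theorem 2.** *Under (1)–(3),*

$$
\sup_x|v(x,t)-v_{\rm lin}(x,t)|\le C|t|^{-3/2}\qquad\text{for }|t|\ge1 .
$$

*If $b\not\equiv0$, then $\liminf_{|t|\to\infty}|t|\sup_x|v(x,t)|>0$.*

*Proof.* **Step 1: $\mu-1$ and $\mu_j$ are small.** Put $a_0=r\bar\mu$. Since $\partial a_0=(\partial r)\bar\mu+r\bar q\mu$, the bound (12) holds for $j=0$ as well. We have

$$
\mu-1=T(e^{iS}a_0),\qquad \mu_j=T(e^{iS}a_j)\quad(j=1,2).
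$$

Fix $\lambda_0\in\mathbb C$, let $\varepsilon=|t|^{-1/2}$, and truncate the Cauchy kernel:

$$
\kappa(\lambda)=\frac{\chi_0\bigl((\lambda-\lambda_0)/\varepsilon\bigr)}{\lambda_0-\lambda}.
$$

Then $\|\kappa\|+N(\partial\kappa)\le C/\varepsilon$. For $\varepsilon=1$ and $\lambda_0=0$ this follows from (5), and the general case follows by translation and scaling. With (12) we get

$$
\|\rho^{10}\kappa a_j\|+N\bigl(\rho^{10}\partial(\kappa a_j)\bigr)\le C/\varepsilon .
$$

The truncation changes the integral defining $T(e^{iS}a_j)(\lambda_0)$ by $O(\varepsilon)$. So Lemma 2 gives

$$
|T(e^{iS}a_j)(\lambda_0)|\le C\varepsilon+\frac1\pi\Bigl|\int e^{iS}\kappa a_j\Bigr|\le C\varepsilon+\frac C{|t|\varepsilon}\qquad(j=0,1,2).
$$

Hence

$$
\|\mu-1\|+\|\mu_1\|+\|\mu_2\|\le C|t|^{-1/2}. \tag{13}
$$

**Step 2: the leading term.** For $j=1,2$, the function $a_j+ip_jr$ and its $\partial$-derivative are given by the formulas in (10) and (11), with $\bar\mu$ replaced by $\bar\mu-1$. By (13), both are bounded by $C_n\rho^{-n}|t|^{-1/2}$ for every $n$. Lemma 2 therefore allows us to replace $a_j$ by $-ip_jr$ in (10), with an error $O(|t|^{-3/2})$. The resulting main term is

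$$
\frac1\pi\int e^{iS}\,\bar p\,r=\int e^{iS}\operatorname{sgn}(|\lambda|^2-1)\bigl(1+|\lambda|^{-2}\bigr)b .
$$

In the part over $|\lambda|<1$, substitute $\lambda\mapsto1/\bar\lambda$. This preserves $S$ and $b$, and multiplies the area element by $|\lambda|^{-4}$. The main term becomes

$$
\int_{|\lambda|>1}e^{iS}\bigl(1-|\lambda|^{-4}\bigr)b=v_{\rm lin}(x,t).
$$

**Step 3: the lower bound.** All derivatives of $b$ are rapid, and each derivative of the inverse map $\lambda=\frac p2\bigl(1+\sqrt{1-4|p|^{-2}}\bigr)$ is bounded by a constant times a power of $\rho$. So $B$ is a Schwartz function. If $b\not\equiv0$, then $B\not\equiv0$ by (1).

By Plancherel's theorem there are constants $m,M>0$ such that, for $|t|\ge1$,

$$
\|v_{\rm lin}\|_{L^2_x}=2\pi\|B\|_{L^2}=m,\qquad
\bigl\||x|\,v_{\rm lin}\bigr\|_{L^2_x}=2\pi\bigl\|\nabla(e^{it\Phi}B)\bigr\|_{L^2}\le M|t| .
$$

Take $R=2M|t|/m$. The $L^2$ norm of $v_{\rm lin}$ on $\{|x|>R\}$ is at most $m/2$, so

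$$
\frac m2\le\|v_{\rm lin}\|_{L^2(|x|\le R)}\le\sqrt\pi\,R\,\sup_x|v_{\rm lin}(x,t)| .
$$

Thus $\sup_x|v_{\rm lin}|\ge c/|t|$ for some $c>0$. By Step 2, $\liminf_{|t|\to\infty}|t|\sup_x|v|\ge c$. ∎
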